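\documentclass[12pt]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Id}{\mathbf I}
\newcommand{\cont}{\mathfrak c}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\defing}[1]{\textbf{\emph{#1}}}
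\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cf}{cf}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Singularising channels and strong compactness]{Singularising quantum channels as Pettis integrals\\ and strongly compact cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhenzher showed that a Pettis integral of unitary conjugations over a $\sigma$-additive measure can make every quantum state singular while preserving $\sigma$-additivity. We determine exactly when the converse holds. Provided that such channels exist, every completely positive channel with these two properties agrees on normal states with an integral of this kind if and only if the least Ulam real-valued measurable cardinal $\kappa$ is strongly compact. On $\ell_2(\kappa)$, the representation then holds for all $\sigma$-additive states. We also answer questions about the dynamics of these integrals. The existence of a quasi-compact singularising one follows from a strongly compact cardinal, but not from a measurable cardinal. For shifts on an arbitrary group, the Ces\`aro averages converge at some $\sigma$-additive state if and only if the measure is concentrated on a finite subgroup.
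\end{abstract}

\maketitle

\noindent\emph{MSC2020 Subject Classification: Primary 03E55, 46L30; Secondary 46L07, 47A35, 81P47.}

\section{Introduction}

A state on $\B(\Hc)$ is given by a density operator exactly when it is additive on all orthogonal families of projectors. If only countable families are required, then the state may be singular, that is, it may vanish on every compact operator. Blecher and Weaver \cite{BW} proved that singular $\sigma$-additive states exist precisely when $\dim\Hc$ is Ulam real-valued measurable, and gave similar descriptions of three other kinds of measurable cardinals. The continuity properties of such states were recently settled by Blecher and Labuschagne \cite{BL}.

Dzhenzher \cite{Dz} found quantum channels that produce these states. They are Pettis integrals
\[
    \Phi_\mu\rho=\int S_g\rho S_g^*\,d\mu(g),
\]
where $S_g$ are the shifts on $\ell_2(G)$ and $G$ is an Abelian group. If $\mu$ is a $\sigma$-additive measure on all subsets of $G$ that vanishes on singletons, then $\Phi_\mu$ preserves $\sigma$-additivity and has only singular outputs \cite[Theorems~3.1 and~3.2]{Dz}. The sequel \cite{Dz2} proves a version for higher degrees of additivity, smaller algebras of sets and smaller algebras of observables. Both results are sufficient conditions. They do not say whether averaging accounts for all channels with these properties. The convergence of Ces\`aro averages and the quasi-compactness of singularising integrals are left open in \cite[Section~6]{Dz}, and a criterion for idempotence is asked for in \cite[Section~5]{Dz2}.

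In finite dimensions, mixtures of unitary conjugations are special even among unital channels \cite{LS}. We show that for singularising channels the situation depends on a large cardinal much stronger than a measurable one. Our results are the following.
\begin{itemize}
    \item \textbf{The converse and its exact strength:} a real-valued measurable cardinal $\kappa$ is strongly compact if and only if every completely positive singularising channel preserving $\kappa$-additivity agrees on normal states with a Pettis integral over a $\kappa$-additive measure on the unitary group (Theorem~\ref{t:main}). Corollary~\ref{c:sigma} is the $\sigma$-additive case.
    \item \textbf{Singular inputs:} on $\ell_2(\kappa)$, with $\kappa$ strongly compact, one two-valued measure represents the channel, and hence all its iterations, on all $\kappa$-additive states (Theorem~\ref{t:all}).
    \item \textbf{Quasi-compactness:} in infinite dimensions, an integral over at most $\dim\Hc$ unitaries is never quasi-compact (Theorem~\ref{t:nonqc}), whereas a strongly compact cardinal yields singularising integrals of rank one. For a measurable $\kappa$ with $2^\kappa=\kappa^+$ we give an exact criterion (Theorem~\ref{t:qc}).
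    \item \textbf{Ces\`aro averages:} for any group and any $\sigma$-additive $\mu$, the averages of $\Phi_\mu$ either converge in norm or diverge at every $\sigma$-additive state. The first case occurs exactly when $\mu$ is concentrated on a finite subgroup (Corollary~\ref{c:cesaro}).
\end{itemize}

Two of our tools have older sources. Lemma~\ref{l:dilation} is an exact counterpart of the approximation of completely positive maps in Voiculescu's theorem \cite{Voi}; see \cite{Had} for the non-separable theory. Lemma~\ref{l:length} uses the canonical decomposition of group elements along a chain of subgroups, as in the work of Protasov and Slobodianiuk \cite{PS}.

Section~\ref{s:prelim} fixes the terminology and lists the standard facts that we use. Section~\ref{s:main} contains the characterisation of strong compactness. Section~\ref{s:all} extends the representation to singular inputs. Section~\ref{s:dyn} deals with quasi-compactness and Ces\`aro averages.

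\section{Quantum states, measures and channels}\label{s:prelim}

Inner products are linear in the second argument. We write $\Uc(\Hc)$ for the unitary group of a Hilbert space $\Hc$, and $\pair\rho A$ for the value of $\rho\in\B(\Hc)^*$ at $A$. A unit vector $v$ defines the state $\pair{\rho_v}A=(v,Av)$. For $Y\subset X$, the projector of $\ell_2(X)$ onto $\ell_2(Y)$ is $P_Y$. An ordinal is identified with the set of smaller ordinals. For a state $\rho$ and a projector $P$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{e:support}
    \pair\rho P=1\quad\Longrightarrow\quad\pair\rho A=\pair\rho{PAP}\ \text{ for all }A.
\end{equation}

A \defing{measure} on a set $X$ is a finitely additive probability defined on all subsets of $X$. Its image under a map $f$ is $f_*\mu$. Let $\kappa$ be an uncountable cardinal. A measure or a state is \defing{$\kappa$-additive} if it is additive on families of \emph{fewer than} $\kappa$ disjoint sets or orthogonal projectors. Thus $\sigma$-additive means $\aleph_1$-additive. This is the convention of \cite{Jech}; the same property is called ${<}\kappa$-additivity in \cite{BW}.

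A state on a von Neumann algebra is normal if and only if it is completely additive \cite{Tak}. So a $\kappa$-additive state is normal on any von Neumann subalgebra whose orthogonal families of non-zero projectors have fewer than $\kappa$ members. We also use that integration over a $\kappa$-additive measure commutes with sums of fewer than $\kappa$ non-negative functions \cite[Lemma~3.2]{BW}. Hence an integral of $\kappa$-additive states over a $\kappa$-additive measure is $\kappa$-additive. For the same reason, if $\mu$ and $\nu$ are $\kappa$-additive, then so is the iterated product
\[
    \mu\otimes\nu(E):=\int\nu\{y:(x,y)\in E\}\,d\mu(x).
\]
The order of integration matters, and we never change it.

A cardinal is \defing{Ulam real-valued measurable} if it carries a $\sigma$-additive measure vanishing on singletons. An uncountable $\kappa$ is \defing{real-valued measurable} if it carries a $\kappa$-additive such measure, and \defing{measurable} if this measure can also be taken two-valued. We identify two-valued $\kappa$-additive measures with $\kappa$-complete ultrafilters. The following facts go back to Ulam; see \cite[Chapter~10]{Jech}.
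\begin{enumerate}[label=(U\arabic*)]
    \item\label{U1} A real-valued measurable cardinal is a regular limit cardinal, and it is either at most $\cont$ or measurable. Measurable cardinals are strongly inaccessible.
    \item\label{U2} If $\kappa>\cont$, then every $\kappa$-additive measure is a countable convex combination of two-valued $\kappa$-additive measures. For each of the latter, every complex function is constant almost everywhere.
    \item\label{U3} The least Ulam real-valued measurable cardinal $\kappa$ is real-valued measurable. For this $\kappa$, all $\sigma$-additive measures and states are $\kappa$-additive, since a $\sigma$-additive measure on fewer than $\kappa$ indices is a sum of point masses.
\end{enumerate}

Let $[I]^{<\kappa}$ be the set of subsets of $I$ of size less than $\kappa$. A measure on it is \defing{fine} if $\{F:i\in F\}$ has measure $1$ for each $i\in I$. A regular uncountable $\kappa$ is \defing{strongly compact} if every proper $\kappa$-complete filter extends to a $\kappa$-complete ultrafilter. Equivalently, $[I]^{<\kappa}$ carries a two-valued fine $\kappa$-additive measure for every $I\supset\kappa$ \cite[Chapter~20]{Jech}. Strongly compact cardinals are measurable.

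As in \cite{Dz}, a \defing{channel} is a linear map $\Phi$ on $\B(\Hc)^*$ that sends states to states. It is bounded, but we do not assume that it is weak-$*$ continuous. It is \defing{singularising} if $\Phi\rho$ is singular for every state $\rho$. A finite matrix $(\rho_{ab})$ of functionals is positive if $\sum_{a,b}\pair{\rho_{ab}}{A_{ab}}\ge0$ for all positive operator matrices $(A_{ab})$. A channel is \defing{completely positive} if, applied entrywise, it preserves such matrices. We put
\[
    \Sing_\kappa(\Hc):=\{\text{completely positive singularising channels preserving $\kappa$-additivity}\}.
\]

A measure $\mu$ on $\Uc(\Hc)$ defines the \defing{Pettis integral} $Q_\mu$ by
\[
    \pair{Q_\mu\rho}A:=\int\pair\rho{U^*AU}\,d\mu(U).
\]
The channel $Q_{\mu,\pi}$ attached in \cite{Dz} to a unitary representation $\pi$ is $Q_{\pi_*\mu}$, so nothing is lost by working on $\Uc(\Hc)$. The arguments of \cite{Dz,Dz2} give the following.

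\begin{proposition}\label{p:direct}
Let $\mu$ be a $\kappa$-additive measure on $\Uc(\Hc)$. Then $Q_\mu$ is completely positive and preserves $\kappa$-additivity. It lies in $\Sing_\kappa(\Hc)$ if and only if, for all $v,w\in\Hc$, we have $(w,Uv)=0$ for $\mu$-almost every $U$.
\end{proposition}

\begin{proof}
The first two properties hold for each conjugation and survive integration. The value of $Q_\mu\rho_v$ at the projector onto a unit vector $w$ is $\int|(w,Uv)|^2\,d\mu(U)$. So the stated condition means that vector states, and hence all normal states, have singular images. Singular states always have singular images, and any state is a convex combination of a normal and a singular one.
\end{proof}

We abbreviate ``unital completely positive'' to u.c.p. A u.c.p.\ map $\Psi\colon\B(\Hc)\to\B(\Kc)$ is called \defing{$\kappa$-singular} if $\rho_v\circ\Psi$ is singular and $\kappa$-additive for every unit vector $v\in\Kc$. The same then holds for $\tau\circ\Psi$ whenever $\tau$ is a normal state. The next lemma lets us pass from channels to u.c.p.\ maps without weak-$*$ continuity.

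\begin{lemma}\label{l:heis}
Let $\Phi$ be a completely positive channel on $\B(\Hc)^*$, and let $\Ec\colon\B(\Hc)\to\B(\Lc)$ be u.c.p. There is a u.c.p.\ map $\Theta\colon\B(\Hc)\to\B(\Lc)$ such that $\tau\circ\Theta=\Phi(\tau\circ\Ec)$ for all normal states $\tau$ on $\B(\Lc)$.
\end{lemma}

\begin{proof}
Put $\pair{\omega_{\xi,\eta}}A:=(\xi,\Ec(A)\eta)$, and define $\Theta(A)$ by the bounded sesquilinear form
\[
    (\xi,\Theta(A)\eta):=\pair{\Phi\omega_{\xi,\eta}}A.
\]
The required identity holds for vector states, and extends to normal states by norm continuity. In particular, $\Theta$ is unital. For any $\xi_1,\dots,\xi_n$, the matrix $(\omega_{\xi_a,\xi_b})$ is positive. Hence so is its image under $\Phi$, which says that $\Theta$ is completely positive.
\end{proof}

\section{Singularising quantum channels as Pettis integrals}\label{s:main}

We first show that, on fewer than $\kappa$ observables, a $\kappa$-singular map is implemented by a single isometry. Restricting a state to a small subalgebra in order to use normality is an idea that also appears in \cite{BW,BL}.

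\begin{lemma}[Exact Dilation]\label{l:dilation}
Let $\kappa$ be strongly inaccessible, let $0<\dim\Kc\le\kappa$, and let $\Psi\colon\B(\Hc)\to\B(\Kc)$ be $\kappa$-singular. Then $\dim\Hc\ge\kappa$. For every $\Fc\subset\B(\Hc)$ with $|\Fc|<\kappa$, there is an isometry $V\colon\Kc\to\Hc$ such that
\[
    V^*AV=\Psi(A)\quad\text{for all }A\in\Fc,\qquad \dim(V\Kc)^\perp=\dim\Hc.
\]
\end{lemma}

\begin{proof}
By singularity and $\kappa$-additivity, $\Psi$ vanishes on projectors of rank less than $\kappa$. As $\Psi$ is unital, $\dim\Hc\ge\kappa$.

Let $\mathcal A$ be the unital $C^*$-algebra generated by $\Fc$, and let $\theta:=|\Fc|+\aleph_0$. Decompose $\Hc$ into cyclic subspaces for $\mathcal A$. Each has dimension at most $\theta$. The representation on it is determined up to unitary equivalence by a state of $\mathcal A$, and there are at most $2^\theta$ states. Collecting equivalent summands, we obtain
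\[
    \Hc=\bigoplus_{t\in T}\Hc_t\otimes\ell_2(m_t),\qquad
    \mathcal A\subset\Nc:=\bigoplus_{t\in T}\B(\Hc_t)\otimes\Id,
\]
where $|T|\le2^\theta$, $\dim\Hc_t\le\theta$, and $\Nc$ is the von Neumann direct sum. Thus $|\Nc|\le2^{2^\theta}<\kappa$. Every state $\rho_v\circ\Psi$ is therefore normal on $\Nc$, and so $\Psi|_\Nc$ is normal.

Take the minimal Stinespring dilation \cite{Sti}
\[
    \Psi(B)=V_0^*\pi(B)V_0,\qquad B\in\Nc.
\]
Here $V_0$ is an isometry, and $\pi$ is a normal unital representation on the closed span $\Kc'$ of $\pi(\Nc)V_0\Kc$. In particular, $\dim\Kc'\le\kappa$. A normal representation of $\B(\Hc_t)$ is a multiple of the identity representation. Hence $\pi$ is the natural action of $\Nc$ on
\[
    \Kc'=\bigoplus_{t\in T}\Hc_t\otimes\ell_2(n_t),\qquad n_t\le\kappa.
\]

Suppose that $m_t<\kappa$. Then the central projector $Z\in\Nc$ onto $\Hc_t\otimes\ell_2(m_t)$ has rank less than $\kappa$. So $\Psi(Z)=0$ and $\pi(Z)V_0=0$. By centrality and minimality, $\pi(Z)=0$, that is, $n_t=0$. If instead $m_t\ge\kappa$, then $m_t$ is infinite and $n_t\le m_t$. In both cases, $\ell_2(n_t)$ embeds into $\ell_2(m_t)$ with a complement of dimension $m_t$.

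These embeddings give an isometry $J\colon\Kc'\to\Hc$ with $J\pi(B)=BJ$ for $B\in\Nc$ and $\dim(J\Kc')^\perp=\dim\Hc$. Take $V:=JV_0$.
\end{proof}

For cardinals not exceeding the continuum there is an obstruction. It rests on the familiar fact that a spectral measure cannot be a non-trivial mixture.

\begin{proposition}\label{p:continuum}
Let $\kappa\le\cont$ be real-valued measurable. There is $\Phi\in\Sing_\kappa(\ell_2(\kappa))$ that does not agree on normal states with $Q_\mu$ for any $\sigma$-additive $\mu$.
\end{proposition}

\begin{proof}
Take $X\subset[0,1]$ of size $\kappa$ and a $\kappa$-additive measure $m$ on $X$ vanishing on singletons. Put $\Hc:=\ell_2(X)$, and let $\Lc$ be the closure of the polynomials in $L_2(X,m)$. The space $\Lc$ is separable. Multiplication by $x$ is a self-adjoint operator $M$ on $\Lc$ without eigenvectors. Define a u.c.p.\ map $\Psi_0\colon\B(\Hc)\to\B(\Lc)$ by
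\[
    (\varphi,\Psi_0(A)\psi):=\int\overline{\varphi(x)}\,\psi(x)\,(e_x,Ae_x)\,dm(x).
\]
It is $\kappa$-singular, because $|\varphi|^2m$ is $\kappa$-additive and the diagonal of a compact operator has countable support. Fix a unitary $J\colon\Lc\otimes\ell_2(\kappa)\to\Hc$, and put
\[
    \pair{\Phi\rho}A:=\pair\rho{J(\Psi_0(A)\otimes\Id)J^*}.
\]
This channel is completely positive and singularising. Since $\Lc$ is separable, a $\kappa$-additive state is normal on $J(\B(\Lc)\otimes\Id)J^*$. Hence $\Phi\in\Sing_\kappa(\Hc)$.

Suppose that $\Phi=Q_\mu$ on normal states, with $\mu$ $\sigma$-additive. Consider the isometries $V_U\varphi:=UJ(\varphi\otimes e_0)$ from $\Lc$ to $\Hc$. By polarisation,
\[
    \int(V_U\varphi,AV_U\psi)\,d\mu(U)=(\varphi,\Psi_0(A)\psi).
\]
The diagonal operator $De_x:=xe_x$ satisfies $\Psi_0(D)=M$ and $\Psi_0(D^2)=M^2$. Therefore
\[
    \int\norm{DV_U\varphi-V_UM\varphi}^2\,d\mu(U)=(\varphi,M^2\varphi)-2(\varphi,M^2\varphi)+\norm{M\varphi}^2=0.
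\]
Applying this to a countable dense set of vectors $\varphi$, we find $U$ with $DV_U=V_UM$. Taking adjoints gives $MV_U^*e_x=xV_U^*e_x$. So $V_U^*e_x=0$ for every $x$, which is impossible for an isometry.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
For a real-valued measurable cardinal $\kappa$, the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
    \item $\kappa$ is strongly compact.
    \item For every Hilbert space $\Hc$ and every $\Phi\in\Sing_\kappa(\Hc)$, there is a two-valued $\kappa$-additive measure $\mu$ on $\Uc(\Hc)$ such that $\Phi\rho=Q_\mu\rho$ for all normal states $\rho$.
    \item Statement \textup{(ii)} holds without the requirement that $\mu$ be two-valued.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Lemma~\ref{l:heis}, with $\Ec$ the identity, gives a $\kappa$-singular map $\Theta$ on $\B(\Hc)$ such that $\Phi\rho_v=\rho_v\circ\Theta$. For a unit vector $v$ and an operator $A$, put
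\[
    \Omega_{v,A}:=\{U\in\Uc(\Hc):(Uv,AUv)=(v,\Theta(A)v)\}.
\]
Consider a non-empty family of fewer than $\kappa$ pairs $(v,A)$. Let $\Kc$ be the closed span of its vectors, and $\Fc$ the set of its operators. Apply Lemma~\ref{l:dilation} to the compression of $\Theta$ to $\Kc$. Since $\dim\Kc<\kappa\le\dim\Hc$, both $\Kc^\perp$ and $(V\Kc)^\perp$ have dimension $\dim\Hc$. So $V$ extends to a unitary, which belongs to all the corresponding sets $\Omega_{v,A}$.

As $\kappa$ is regular, the sets $\Omega_{v,A}$ generate a proper $\kappa$-complete filter. Extend it to a $\kappa$-complete ultrafilter $\mu$. The function $U\mapsto(Uv,AUv)$ equals $\pair{\Phi\rho_v}A$ almost everywhere. Hence $Q_\mu=\Phi$ on vector states, and thus on normal states.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). By Proposition~\ref{p:continuum}, $\kappa>\cont$. Let $\nu$ be a $\kappa$-additive measure on $\kappa$ vanishing on singletons. Take any set $I\supset\kappa$, and put $\Hc:=\ell_2(I)$. The state $\omega:=\int\rho_{e_\beta}\,d\nu(\beta)$ is singular and $\kappa$-additive. So the constant channel
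\begin{equation}\label{e:const}
    \Phi\rho:=\pair\rho\Id\,\omega
\end{equation}
lies in $\Sing_\kappa(\Hc)$. Let $\mu$ be given by (iii). For every $i\in I$,
\[
    \int\norm{P_\kappa Ue_i}^2\,d\mu(U)=\pair\omega{P_\kappa}=1,
\]
so $Ue_i\in\ell_2(\kappa)$ for $\mu$-almost every $U$. For such $U$, the countable support of $Ue_i$ is bounded in $\kappa$. Hence $Ue_i\in\ell_2(\beta)$ for $\nu$-almost every $\beta$. Put
\[
    F(U,\beta):=\{i\in I:Ue_i\in\ell_2(\beta)\}.
\]
The vectors $Ue_i$ are orthonormal, so $|F(U,\beta)|\le|\beta|<\kappa$. We have shown that $F_*(\mu\otimes\nu)$ is a fine $\kappa$-additive measure on $[I]^{<\kappa}$. By \ref{U2}, it is a countable convex combination of two-valued $\kappa$-additive measures. Each of those with positive weight is fine. Thus $\kappa$ is strongly compact.
\end{proof}

By \ref{U3}, this contains the answer in the setting of \cite{Dz}.

\begin{corollary}\label{c:sigma}
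Suppose that an Ulam real-valued measurable cardinal exists. The least one is strongly compact if and only if, on every Hilbert space, every completely positive singularising channel preserving $\sigma$-additivity agrees on normal states with $Q_\mu$ for some $\sigma$-additive measure $\mu$.
\end{corollary}

Both alternatives are consistent, relative to a strongly compact cardinal. Magidor \cite{Mag} constructed a model in which the least measurable cardinal is strongly compact. By the L\'evy--Solovay theorem \cite[Chapter~21]{Jech}, this persists after forcing $\cont=\aleph_1$. By \ref{U1} and \ref{U3}, that cardinal is then the least Ulam real-valued measurable one.

For the other alternative, take the canonical inner model $L[U]$, which has exactly one measurable cardinal $\kappa$. It satisfies the generalised continuum hypothesis, and each of its non-principal $\sigma$-complete ultrafilters is isomorphic to a finite power of the normal ultrafilter on $\kappa$; see \cite{Kun} and \cite[Chapter~19]{Jech}. By \ref{U1}--\ref{U3},
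\begin{equation}\label{e:LU}
    \text{in $L[U]$, every $\sigma$-additive measure is concentrated on a set of size at most $\kappa$.}
\end{equation}
In particular, $\kappa$ is not strongly compact there.

\section{Quantum channels on singular input states}\label{s:all}

A singularising channel leaves the normal states after one step, so Theorem~\ref{t:main} does not describe its iterations. In this section $\kappa$ is measurable and $\Hc=\ell_2(\kappa)$. We begin by encoding a small family of $\kappa$-additive states as normal states of an auxiliary algebra. The argument is a simultaneous form of the excision in \cite[Lemma~4.5]{BW}.

\begin{lemma}\label{l:encode}
Let $R$ be a non-empty set of fewer than $\kappa$ states on $\B(\Hc)$, all $\kappa$-additive. There are Hilbert spaces $\Lc_s$ with $\sum_s\dim\Lc_s<\kappa$, a set $X\subset\kappa$, and maps
\[
    \Ec=\bigoplus_s\Ec_s\colon\B(\Hc)\to\Mc:=\bigoplus_s\B(\Lc_s),\qquad
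    \iota\colon\Mc\to\B(\ell_2(X))=P_X\B(\Hc)P_X,
\]
where $\Ec$ is u.c.p.\ and $\iota$ is a normal unital $*$-homomorphism, such that
\begin{enumerate}[label=\textup{(\alph*)}]
    \item $\tau\circ\Ec$ is $\kappa$-additive for every normal state $\tau$ on $\Mc$;
    \item $\pair\rho{P_X}=1$ and $\rho=\rho\circ\iota\circ\Ec$ for every $\rho\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{U2}, each measure $Y\mapsto\pair\rho{P_Y}$ with $\rho\in R$ is a countable convex combination of $\kappa$-complete ultrafilters, possibly principal. Let $\Wc$ be the set of all ultrafilters that occur. Then $|\Wc|<\kappa$. If $Y$ belongs to every $W\in\Wc$, then $\pair\rho{P_Y}=1$ for all $\rho\in R$. Separating the ultrafilters in pairs and intersecting, we choose pairwise disjoint sets $X_W\in W$.

Call $W$ and $W'$ isomorphic if $f_*W=W'$ for some injection $f$ defined on a member of $W$. Let $s$ run over the isomorphism classes in $\Wc$, and fix $W_s\in s$. By $\kappa$-completeness, there are $Y_s\in W_s$ and injections $f_W\colon Y_s\to X_W$, for $W\in s$, with $(f_W)_*W_s=W$. Put
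\[
    \Lc_s:=\ell_2(s),\qquad X:=\bigcup_s\bigcup_{W\in s}f_W(Y_s).
\]
For $y\in Y_s$, define an isometry $J_{s,y}\colon\Lc_s\to\Hc$ by $J_{s,y}e_W:=e_{f_W(y)}$. The ranges of these isometries are pairwise orthogonal and span $\ell_2(X)$. Define
\[
    \iota\Bigl(\bigoplus_sB_s\Bigr):=\sum_s\sum_{y\in Y_s}J_{s,y}B_sJ_{s,y}^*,\qquad
    \Ec_s(A):=\lim_{y\to W_s}J_{s,y}^*AJ_{s,y},
\]
with the limit in the weak operator topology. For a unit $\xi\in\Lc_s$, the state $\rho_\xi\circ\Ec_s$ is an integral of vector states over $W_s$. This proves (a). The set $X$ belongs to every $W\in\Wc$, which gives the first part of (b).

Fix $A\in\B(\Hc)$. Join $i,j\in\kappa$ by an edge if $(e_i,Ae_j)\ne0$ or $(e_j,Ae_i)\ne0$. The components of this graph are countable. So $\kappa$ is a countable union of sets that meet each component at most once, and each $W\in\Wc$ contains one of these sets. Hence there are $Y'_s\subset Y_s$ in $W_s$ such that every $f_W(Y'_s)$ meets each component at most once.

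Let $W\in s$ and $W'\in t$. Consider the pairs $(y,z)\in Y'_s\times Y'_t$ for which $f_W(y)$ and $f_{W'}(z)$ lie in the same component. They form the graph of a partial injection $h$. There are three cases.
\begin{itemize}
    \item The domain of $h$ is not in $W_s$. Remove it from $Y'_s$; no pairs remain.
    \item The domain is in $W_s$, but $h_*W_s\ne W_t$. Choose $Z\in W_t$ with $h^{-1}(Z)\notin W_s$. Remove $h^{-1}(Z)$ from $Y'_s$, and intersect $Y'_t$ with $Z$; again no pairs remain.
    \item The domain is in $W_s$ and $h_*W_s=W_t$. Then $s=t$. A map that carries an ultrafilter to itself is the identity on a member of that ultrafilter \cite[\S9]{CN}. After shrinking $Y'_s$, only pairs with $y=z$ remain.
\end{itemize}
When $s=t$, we also use \ref{U2} to make $y\mapsto(e_{f_W(y)},Ae_{f_{W'}(y)})$ constant on $Y'_s$. There are fewer than $\kappa$ pairs $(W,W')$, so all these requirements can be met with $Y'_s\in W_s$.

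Now let $y\in Y'_s$ and $z\in Y'_t$. The operator $J_{s,y}^*AJ_{t,z}$ equals $\Ec_s(A)$ if $(s,y)=(t,z)$, and is zero otherwise. Thus, for $X':=\bigcup_s\bigcup_{W\in s}f_W(Y'_s)$,
\[
    P_{X'}AP_{X'}=P_{X'}\,\iota(\Ec(A))\,P_{X'}.
\]
Since $X'$ belongs to every $W\in\Wc$, the rest of (b) follows from \eqref{e:support}.
\end{proof}

Fix a partition $\kappa=\bigsqcup_{\alpha<\kappa}Z_\alpha$ into sets of size $\kappa$. Any state vanishes on all but countably many of the projectors $P_{Z_\alpha}$.

\begin{theorem}\label{t:all}
Let $\kappa$ be strongly compact, and let $\Phi\in\Sing_\kappa(\ell_2(\kappa))$. There is a two-valued $\kappa$-additive measure $\mu$ on $\Uc(\ell_2(\kappa))$ such that $\Phi^n\rho=Q_\mu^n\rho$ for all $\kappa$-additive states $\rho$ and all $n\ge1$.
\end{theorem}

\begin{proof}
Since $\Phi$ preserves $\kappa$-additivity, it is enough to treat $n=1$. Let $R$ be as in Lemma~\ref{l:encode}, and let $\Fc$ be a set of fewer than $\kappa$ operators. By the filter argument of Theorem~\ref{t:main}, it suffices to find one unitary $U$ with
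\begin{equation}\label{e:goal}
    \pair\rho{U^*AU}=\pair{\Phi\rho}A\qquad\text{for all }\rho\in R,\ A\in\Fc.
\end{equation}

Take $\Ec$, $\iota$ and $X$ from Lemma~\ref{l:encode}. Applying Lemma~\ref{l:heis} to each $\Ec_s$, we get a u.c.p.\ map $\Theta\colon\B(\Hc)\to\Mc$ with $\tau\circ\Theta=\Phi(\tau\circ\Ec)$ for all normal states $\tau$ on $\Mc$. By (a), the states $\tau\circ\Theta$ are singular and $\kappa$-additive. So $\Psi:=\iota\circ\Theta$ is a $\kappa$-singular map into $\B(\ell_2(X))$. For $\rho\in R$, the state $\rho\circ\iota$ is normal, because $\Mc$ acts on a space of dimension less than $\kappa$. Hence (b) gives
\[
    \rho\circ\Psi=\Phi(\rho\circ\iota\circ\Ec)=\Phi\rho.
\]

Let $V\colon\ell_2(X)\to\Hc$ be the isometry given by Lemma~\ref{l:dilation} for $\Psi$ and $\Fc$. Choose $\alpha$ such that every $\rho\in R$ vanishes on $P_{Z_\alpha}$, and put $P:=P_{X\setminus Z_\alpha}$. The complements of $P\Hc$ and $VP\Hc$ both have dimension $\kappa$. So some unitary $U$ agrees with $V$ on $P\Hc$. Then $PU^*AUP=P\Psi(A)P$ for $A\in\Fc$, and \eqref{e:goal} follows from \eqref{e:support}.
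\end{proof}

The dimension in Theorem~\ref{t:all} cannot be increased. If $|I|>\kappa$, strong compactness gives a $\kappa$-complete ultrafilter on $I$ that contains no set of size $\kappa$. The limit $\rho$ of $\rho_{e_i}$ along it is $\kappa$-additive and vanishes on all projectors of rank $\kappa$. So $\pair{Q_\mu\rho}{P_\kappa}=0$ for every $\mu$, whereas the channel \eqref{e:const} gives the value $1$.

For channels that have a Heisenberg picture on $\B(\Hc)$, no additivity of the input is needed, and a weaker set-theoretic hypothesis suffices.

\begin{proposition}\label{p:heis}
Let $\kappa$ be measurable, and suppose that $[2^\kappa]^{<\kappa}$ carries a fine $\sigma$-additive measure $m$. For every $\kappa$-singular map $\Psi\colon\B(\Hc)\to\B(\Hc)$, there is a $\sigma$-additive measure $\mu$ on $\Uc(\Hc)$ such that $Q_\mu\rho=\rho\circ\Psi$ for \emph{all} states $\rho$. If $m$ is two-valued and $\kappa$-additive, then so is $\mu$.
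\end{proposition}

\begin{proof}
Since $|\B(\Hc)|=2^\kappa$, we may regard $m$ as a measure on $[\B(\Hc)]^{<\kappa}$. For each $\Fc$ in this set, take $V_\Fc$ from Lemma~\ref{l:dilation}. As above, for each $\alpha<\kappa$ there is a unitary $U_{\Fc,\alpha}$ that agrees with $V_\Fc$ on $\ell_2(\kappa\setminus Z_\alpha)$. Let $\nu$ be a non-principal $\kappa$-complete ultrafilter on $\kappa$. Let $\mu$ be the image of $m\otimes\nu$ under $(\Fc,\alpha)\mapsto U_{\Fc,\alpha}$.

Fix $\rho$ and $A$. By fineness, $A\in\Fc$ for $m$-almost every $\Fc$. For such $\Fc$, and for all but countably many $\alpha$, \eqref{e:support} gives $\pair\rho{U_{\Fc,\alpha}^*AU_{\Fc,\alpha}}=\pair\rho{\Psi(A)}$. It remains to integrate.
\end{proof}

\section{Dynamics of singularising quantum channels}\label{s:dyn}

A channel $Q$ is \defing{quasi-compact} if $\norm{Q^n-C}<1$ for some $n\ge1$ and some compact operator $C$ on $\B(\Hc)^*$. This is the hypothesis of the uniform ergodic theorem \cite{DS}, and \cite[Section~6]{Dz} asks for singularising integrals that satisfy it. The following theorem excludes, among others, all shift channels on infinite groups.

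\begin{theorem}\label{t:nonqc}
Let $\Hc$ be infinite-dimensional, and let $\mu$ be a measure on $\Uc(\Hc)$ concentrated on a set of size at most $\dim\Hc$. Then $Q_\mu$ is not quasi-compact.
\end{theorem}

\begin{proof}
Put $\lambda:=\dim\Hc$. The measure is concentrated on a subgroup $\Gamma=\{U_\gamma:\gamma<\lambda\}$, where repetitions are allowed. For $\alpha<\lambda$, choose recursively a unit vector $v_\alpha$ orthogonal to all $U_\gamma^*U_\delta v_\beta$ with $\beta<\alpha$ and $\gamma,\delta\le\alpha$. This is possible because there are fewer than $\lambda$ such vectors. The closed spans $\Hc_\alpha$ of $\{U_\gamma v_\alpha:\gamma\le\alpha\}$ are then pairwise orthogonal.

Split $\lambda$ into unbounded sets $I_k$, $k\in\mathbb N$. Let $R_k$ be the projector onto $\bigoplus_{\alpha\in I_k}\Hc_\alpha$, and let $\rho_k$ be a weak-$*$ cluster point of the net $(\rho_{v_\alpha})_{\alpha\in I_k}$. Then
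\[
    \pair{\rho_k}{U^*R_kU}=1\qquad\text{for all }U\in\Gamma.
\]
Since $\Gamma$ is a group, $Q_\mu$ preserves this property of a state. Hence $\pair{Q_\mu^n\rho_k}{R_k}=1$, and $\norm{Q_\mu^n(\rho_k-\rho_l)}=2$ for all $n$ and all $k\ne l$. If $C$ is compact, then $\inf_{k\ne l}\norm{C(\rho_k-\rho_l)}=0$. Therefore $\norm{Q_\mu^n-C}\ge1$.
\end{proof}

Call a measure \defing{$\theta$-uniform} if it vanishes on all sets of size less than $\theta$. If $\cf\theta>\aleph_0$, these sets are closed under countable unions, so any measure $\nu$ attains its maximum $q$ over them at some set $D$. Restricting $\nu$ to $D$ and to its complement gives
\begin{equation}\label{e:split}
    \nu=q\nu'+(1-q)\nu'',
\end{equation}
where $\nu'$ is concentrated on $D$ and $\nu''$ is $\theta$-uniform. A term of weight zero is omitted.

\begin{theorem}\label{t:qc}
\begin{enumerate}[label=\textup{(\alph*)}]
    \item Let $\kappa$ be strongly compact, and let $\omega$ be any singular $\kappa$-additive state on $\B(\ell_2(\kappa))$. There is a two-valued $\kappa$-additive $\mu$ such that $Q_\mu\rho=\omega$ for all states $\rho$. This singularising channel has rank one, and so is quasi-compact.
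    \item In $L[U]$, no singularising $Q_\mu$ with $\sigma$-additive $\mu$ is quasi-compact, on any Hilbert space.
    \item Let $\kappa$ be measurable and $2^\kappa=\kappa^+$. A quasi-compact singularising $Q_\mu$ on $\B(\ell_2(\kappa))^*$ with $\sigma$-additive $\mu$ exists if and only if $\kappa^+$ carries a $\kappa^+$-uniform $\sigma$-additive measure.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Proposition~\ref{p:heis} to $\Psi(A):=\pair\omega A\Id$.

(b) Let $\kappa$ be the measurable cardinal of $L[U]$. Such a channel produces a singular $\sigma$-additive state, so $\dim\Hc\ge\kappa$ by \ref{U3}. Now use \eqref{e:LU} and Theorem~\ref{t:nonqc}.

(c) Suppose that $Q_\mu$ is quasi-compact. By Theorem~\ref{t:nonqc}, the decomposition \eqref{e:split} of $\mu$ for $\theta=\kappa^+$ has $q<1$. Its uniform part is the required measure, since $|\Uc(\ell_2(\kappa))|=\kappa^+$.

Conversely, let $m$ be such a measure, and let $\nu$ be a non-principal $\kappa$-complete ultrafilter on $\kappa$. For each $\eta<\kappa^+$, fix a surjection $g_\eta\colon\kappa\to\eta+1$, and put $F(\eta,\beta):=\{g_\eta(\gamma):\gamma<\beta\}$. Given $\xi<\kappa^+$, we have $\eta\ge\xi$ for $m$-almost every $\eta$, and then $\xi\in F(\eta,\beta)$ for $\nu$-almost every $\beta$. So $F_*(m\otimes\nu)$ is a fine $\sigma$-additive measure on $[\kappa^+]^{<\kappa}$. Proposition~\ref{p:heis} now gives a channel of rank one, as in (a).
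\end{proof}

Convergence of the Ces\`aro averages alone is easier to arrange.

\begin{example}\label{ex:idem}
Let $\kappa$ be any real-valued measurable cardinal, partitioned into sets $Z_\alpha$ as before. Let $U_\alpha$ permute the basis of $\ell_2(\kappa)$ by exchanging the set $\alpha$ with a subset of $Z_\alpha\setminus\alpha$ and fixing all other indices. Let $\mu$ be the image under $\alpha\mapsto U_\alpha$ of a $\kappa$-additive measure vanishing on singletons.

For $\beta\le\alpha$ we have $U_\alpha^*P_\beta U_\alpha\le P_{Z_\alpha}$. So every output of $Q_\mu$ vanishes on all $P_\beta$ with $\beta<\kappa$, and in particular is singular. Each $U_\alpha$ moves only a bounded set of indices, so by \eqref{e:support} it fixes every such state. Thus $Q_\mu$ is singularising and $Q_\mu^2=Q_\mu$.
\end{example}

We now show that this cannot happen for shifts. Let $G$ be any group, let $S_ge_x:=e_{gx}$ on $\ell_2(G)$, and let $\Phi_\mu\rho:=\int S_g\rho S_g^*\,d\mu(g)$. The convolution
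\[
    \mu*\nu(E):=\int\nu(g^{-1}E)\,d\mu(g)
\]
is associative and affine in each argument. For a state $\rho$, put $\nu_\rho(E):=\pair\rho{P_E}$. Since $S_g^*P_ES_g=P_{g^{-1}E}$,
\begin{equation}\label{e:diag}
    \pair{\Phi_\mu^n\rho}{P_E}=\mu^{*n}*\nu_\rho(E).
\end{equation}

\begin{lemma}\label{l:ideal}
Let $\cf\theta>\aleph_0$. If one of two measures $\mu,\nu$ on a group is $\theta$-uniform, then so is $\mu*\nu$.
\end{lemma}

\begin{proof}
Let $|E|<\theta$. If $\nu$ is uniform, then $\nu(g^{-1}E)=0$ for all $g$. If $\mu$ is uniform, take the set $D$ from \eqref{e:split} for $\nu$. Then $\nu(g^{-1}E)=0$ unless $g\in ED^{-1}$, and $\mu(ED^{-1})=0$.
\end{proof}

The next lemma provides a length function that counts the uniform factors of a convolution, whatever the other factors are.

\begin{lemma}\label{l:length}
Let $\Gamma$ be a group of size $\theta$, where $\cf\theta>\aleph_0$. There is a function $N\colon\Gamma\to\{0,1,2,\dots\}$ such that
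\[
    \mu_1*\dots*\mu_n\{N\ge k\}=1
\]
whenever at least $k$ of the measures $\mu_1,\dots,\mu_n$ on $\Gamma$ are $\theta$-uniform.
\end{lemma}

\begin{proof}
Enumerate $\Gamma$ in order type $\theta$, and let $\Gamma_\alpha$ be generated by the elements with index less than $\alpha$. This chain is continuous, $\Gamma_0=\{1\}$, and $|\Gamma_\alpha|<\theta$ for $\alpha<\theta$. Each $x\ne1$ lies in $\Gamma_{\alpha+1}\setminus\Gamma_\alpha$ for a unique $\alpha=\alpha(x)$. This difference is a union of cosets $\Gamma_\alpha x$. Choose a representative of each coset, and let $t(x)$ represent the coset of $x$. Put
\[
    r(x):=x\,t(x)^{-1}\in\Gamma_{\alpha(x)},\qquad r(1):=1.
\]
For $x\ne1$, either $r(x)=1$ or $\alpha(r(x))<\alpha(x)$. So the iterations of $r$ reach $1$, and we let $N(x)$ be the number of steps needed. This is the length of the canonical decomposition of \cite{PS}. If $g\in\Gamma_\beta$ and $x\notin\Gamma_\beta$, then $t(gx)=t(x)$. Hence $r(gx)=g\,r(x)$, and
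\begin{equation}\label{e:length}
    N(gx)=1+N(g\,r(x)).
\end{equation}

We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$, and let $\mu_i$ be the last uniform factor. Put $\eta:=\mu_1*\dots*\mu_{i-1}$, with $\eta$ the point mass at the identity if $i=1$. The measure $\zeta:=\mu_i*\dots*\mu_n$ is uniform by Lemma~\ref{l:ideal}. So for each fixed $g$, equality \eqref{e:length} holds for $\zeta$-almost every $x$. Consequently,
\[
    \eta*\zeta\{N\ge k\}=\eta*(r_*\zeta)\{N\ge k-1\}=1,
\]
by the induction hypothesis applied to $\mu_1,\dots,\mu_{i-1},r_*\zeta$.
\end{proof}

If $\mu$ is concentrated on a subgroup $\Gamma\subset G$, a choice of representatives of the cosets $\Gamma x$ gives a map $p\colon G\to\Gamma$ with $p(gx)=gp(x)$ for $g\in\Gamma$. Then
\begin{equation}\label{e:proj}
    p_*(\mu^{*n}*\nu)=\mu^{*n}*p_*\nu\qquad\text{for every measure $\nu$ on $G$.}
\end{equation}

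\begin{theorem}\label{t:escape}
Let $\mu$ be a measure on a group $G$ that is not concentrated on a countable set. There are sets $E_1\supset E_2\supset\dots$ with empty intersection, and constants $C_k>0$ and $0<c_k<1$, such that
\[
    \pair{\Phi_\mu^n\rho}{P_{E_k}}\ge1-C_kc_k^n\qquad\text{for all $n,k\ge1$ and all states $\rho$.}
\]
If $|G|=\kappa$, and $\mu$ is $\kappa$-additive and vanishes on singletons, then also $\pair{\Phi_\mu^n\rho}{P_{E_n}}=1$.
\end{theorem}

\begin{proof}
Let $\theta>\aleph_0$ be the least size of a set of full measure. Then $\mu$ is concentrated on a subgroup $\Gamma$ of size $\theta$. Take $p$ as above. By \eqref{e:diag} and \eqref{e:proj}, we need to estimate the measure $\mu^{*n}*p_*\nu_\rho$ on $\Gamma$.

Suppose that $\cf\theta>\aleph_0$. Write $\mu=q\mu'+(1-q)\mu''$ as in \eqref{e:split}; here $q<1$ by the minimality of $\theta$. Put $E_k:=p^{-1}\{N\ge k\}$. Expanding $\mu^{*n}$ and applying Lemma~\ref{l:length} to each term, we get
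\[
    1-\pair{\Phi_\mu^n\rho}{P_{E_k}}\le\sum_{j=0}^{\min(k-1,n)}\binom nj(1-q)^jq^{n-j}.
\]
The right-hand side decays exponentially in $n$. Under the additional hypothesis of the theorem, $\theta=\kappa$ is regular and $q=0$, which gives the last assertion.

Suppose that $\cf\theta=\aleph_0$. Write $\Gamma$ as an increasing union of infinite sets $D_k$ of size less than $\theta$, and put $E_k:=G\setminus p^{-1}(D_k)$. The decomposition \eqref{e:split} of $\mu$ for the regular cardinal $|D_k|^+$ has weight $q_k<1$. By Lemma~\ref{l:ideal}, every term of the expansion that contains a uniform factor vanishes on $D_k$. So $1-\pair{\Phi_\mu^n\rho}{P_{E_k}}\le q_k^n$.
\end{proof}

\begin{corollary}\label{c:cesaro}
Let $\mu$ be a $\sigma$-additive measure on a group $G$, and put $M_n:=\frac1n(\Phi_\mu+\dots+\Phi_\mu^n)$. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
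    \item $\mu$ is concentrated on a finite subgroup.
    \item The channels $M_n$ converge in operator norm.
    \item $\Phi_\mu$ fixes a $\sigma$-additive state.
    \item For some $\sigma$-additive state $\rho$, a subsequence of $M_n\rho$ converges weakly-$*$.
\end{enumerate}
Moreover, $\Phi_\mu^2=\Phi_\mu$ if and only if $\mu$ is the normalised counting measure of a finite subgroup.
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii). We have $\Phi_\mu^n=\Phi_{\mu^{*n}}$. On a finite group, the Ces\`aro averages of $\mu^{*n}$ converge by the finite-dimensional mean ergodic theorem.

(ii)$\Rightarrow$(iii). For a normal state $\rho$, the limit of $M_n\rho$ is fixed. It is $\sigma$-additive, being a norm limit of $\sigma$-additive states.

(iii)$\Rightarrow$(iv) is trivial.

(iv)$\Rightarrow$(i). Along the subsequence, the $\sigma$-additive measures $\nu_{M_n\rho}$ converge on every set to a measure $\nu$. By Nikod\'ym's convergence theorem \cite[III.7]{DS}, $\nu$ is $\sigma$-additive. If $\mu$ were not concentrated on a countable set, Theorem~\ref{t:escape} would give $\nu(E_k)=1$ for all $k$, although $E_k\downarrow\varnothing$.

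So $\mu$ is concentrated on the countable group $\Gamma$ generated by the points of positive mass. Take $p$ as in \eqref{e:proj}, and put $f(x):=p_*\nu\{x\}$. Then $\sum_{x\in\Gamma}f(x)=1$. Since $\norm{\Phi_\mu M_n\rho-M_n\rho}\le2/n$, dominated convergence gives
\[
    f(x)=\sum_{g\in\Gamma}\mu\{g\}f(g^{-1}x).
\]
Hence the finite non-empty set on which $f$ is maximal is mapped into itself, and so onto itself, by $g^{-1}$ whenever $\mu\{g\}>0$. This set is invariant under $\Gamma$, so $\Gamma$ is finite.

Finally, an idempotent $\Phi_\mu$ satisfies (ii), and \eqref{e:diag} gives $\mu*\mu=\mu$. The idempotent probabilities on a finite group are exactly the normalised counting measures of its subgroups. The converse follows from $\Phi_\mu^2=\Phi_{\mu*\mu}$.
\end{proof}

In particular, the Ces\`aro averages of every singularising channel in \cite[Theorem~3.2]{Dz} diverge at every $\sigma$-additive state, even in the weak-$*$ topology.

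The unit shift on $G=\mathbb Z$ shows that divergence also occurs for channels preserving normality. Thus the mean ergodic statement in \cite[Theorem~5.7]{Dz} needs an additional hypothesis, such as relative weak compactness of the orbits. The set of all normal states is not weakly compact in infinite dimensions. We have not used that statement.

\section{Conclusion}

Averaging of unitary conjugations was introduced in \cite{Dz} as one way to turn normal states into singular $\sigma$-additive ones. We have shown that it realises every completely positive way of doing so exactly when the least Ulam real-valued measurable cardinal is strongly compact. This adds strong compactness to the large cardinal properties that have a description in terms of $\B(\Hc)$, with channels in place of the states used in \cite{BW}.

The dynamics of these integrals depend on the representation. Singularising shift channels over $\sigma$-additive measures have no $\sigma$-additive fixed states. Other representations give idempotent channels on any real-valued measurable cardinal. On a strongly compact cardinal $\kappa$, they reproduce the iterations of every channel in $\Sing_\kappa(\ell_2(\kappa))$ on all $\kappa$-additive states.

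Two questions remain. For a real-valued measurable $\kappa\le\cont$, Proposition~\ref{p:continuum} shows that Pettis integrals form a proper subclass of $\Sing_\kappa(\ell_2(\kappa))$, and we have no intrinsic description of this subclass. We also do not know what replaces the criterion of Theorem~\ref{t:qc}(c) when $2^\kappa>\kappa^+$.

\end{document}
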